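\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title{On Singmaster's conjecture for almost all binomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $t$ be an entry of Pascal's triangle lying away from the edges and the central line. Then $t$ has four obvious occurrences in the triangle. Singmaster conjectured that the total number of occurrences is bounded. We show that, for some $\delta>0$, all but $O(N^{2-\delta})$ of the entries in the first $N$ rows occur exactly four times. Occurrences are counted in the whole infinite triangle. The proof uses the determinant method to treat repetitions in columns of large index, and Runge's method to treat the others. We also show that at most $O(N^{3/2+\epsilon})$ of the entries in the first $N$ rows occur in any given column of index at least two.
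\end{abstract}

\maketitle

\section{Introduction}

Let $t>1$ be an integer. Its multiplicity in Pascal's triangle is
$$\mu(t)=\#\left\{(n,k)\in\Z^2: 0<k<n,\ \binom{n}{k}=t\right\}.$$
If $t=\binom{m}{l}$ with $2\le l<m/2$ then $\mu(t)\ge 4$, because
$$\binom{m}{l}=\binom{m}{m-l}=\binom{t}{1}=\binom{t}{t-1}.$$
Singmaster \cite{Singmaster} conjectured in 1971 that $\mu$ is bounded. We prove that this holds, with the least possible bound, for almost all entries of the triangle.

\begin{thm}\label{main}
There are absolute positive constants $c$ and $\delta$ such that, for all $N\ge 2$,
$$\mu\left(\binom{m}{l}\right)=4$$
for all but at most $cN^{2-\delta}$ of the pairs of integers $(m,l)$ with $0<l<m\le N$.
\end{thm}

Say that an integer \emph{lies in column $k$} if it equals $\binom{n}{k}$ for some integer $n\ge k$. For a single column we obtain a much larger saving.

\begin{thm}\label{column}
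Let $s\ge 2$ be an integer. There is a positive constant $c$, depending only on $s$, such that, for all $k\ge 2$ and $N\ge 2$, there are at most
$$ck^{2s+3}N^{\frac32+\frac{1}{2s}}\log N$$
pairs of integers $(m,l)$, with $0<l<m\le N$, for which $\binom{m}{l}$ lies in column $k$.
\end{thm}

For example, only $O_\epsilon(N^{3/2+\epsilon})$ of the entries in the first $N$ rows are triangular numbers.

Singmaster observed that $\mu(t)=O(\log t)$. This was improved by Abbott, Erd\H{o}s and Hanson \cite{AEH} and then by Kane \cite{Kane1,Kane2}, who obtained
$$\mu(t)=O\left(\frac{\log t\,\log\log\log t}{(\log\log t)^3}\right).$$
A more precise conjecture of de Weger \cite{deWeger} asserts that $\mu(t)\le 4$ except for seven small values of $t$ and one infinite family, given by Fibonacci numbers. Beukers, Shorey and Tijdeman \cite{BST} showed that two distinct columns of index at least two have only finitely many entries in common. There are also results in which the integers $t$ are ordered by size. It is shown in \cite{AEH} that $\mu(t)$ has average and normal order $2$, and the density of the integers of higher multiplicity has recently been studied by Leshem and Sayag \cite{LS}. In that ordering almost all of the $\binom{m}{l}$ with $2\le l\le m/2$ have $l=2$, whereas a typical entry of row $N$ is exponentially large in $N$.

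The work closest to Theorem \ref{main} is that of Matom\"aki, Radziwi{\l}{\l}, Shao, Tao and Ter\"av\"ainen \cite{MRSTT}. They proved that a large integer $t$ has at most four representations $\binom nk$ in the interior region $\min\{k,n-k\}\ge\exp((\log n)^{2/3+\epsilon})$. This leaves open the possibility that $t$ recurs in many of the columns $k\le \log t/(\log\log t)^{3/2}$, even when $t$ is itself an interior entry. Theorem \ref{main} takes all columns into account, and we know of no earlier result bounding $\mu$ by a constant on a positive proportion of the entries. We do need an exceptional set, so the conjectures of Singmaster and de Weger remain open. Our value of $\delta$ is very small and we have not computed it.

Theorem \ref{column} is related to work of Berend and Osgood \cite{BO}, and of Bui, Pratt and Zaharescu \cite{BPZ}, on the number of factorials which are values of a given polynomial. Like them, we compare nearby solutions, whose ratios have small height. They then use Pad\'e approximation. We instead find an exact multiplicative relation between nearby entries and use it to apply Runge's method \cite{Runge} to a fibre product of curves. This gives a bound which is polynomial in $k$, and so it can be summed over all $k$ up to a small power of $N$.

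For larger $k$ we regard the solution $n$ of $\binom nk=\binom ml$ as a holomorphic function of $m$ and $l$, much as Kane regarded it as a function of $k$. The determinant method of Bombieri and Pila \cite{BP}, applied to one row at a time, gives about $N^2/k$ solutions. This just fails to be useful when summed over $k$. We work in two variables and apply the method twice, to place the solutions on algebraic curves of degree about $N/k$. This replaces $N^2/k$ by about $N^2/k^2+N^{3/2}/k$. The largest values of $k$ are treated using \cite{MRSTT}.

We establish the growth estimates that we need in \S 2. Columns of large index are considered in \S 3. Theorem \ref{column} is proved in \S 4 and Theorem \ref{main} in \S 5.

\section{Growth estimates}

We use the symmetric notation
$$T(a,b)=\binom{a+b}{a}$$
and put $f_k(X)=X(X-1)\cdots(X-k+1)$. For a vector $\zeta$ we write $|\zeta|=\max_i|\zeta_i|$. A function is called holomorphic on a closed set if it is holomorphic on a neighbourhood of that set, and $|\Phi|_r$ is the maximum of $|\Phi|$ on $|\zeta|\le r$. For a polynomial $P$, we write $\|P\|$ for the largest absolute value of a coefficient.

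We begin by solving the equation $f_k(X)=Y^k$ near infinity.

\begin{lem}\label{inverse}
Let $k\ge 2$. There is a holomorphic function $G$ on $|Y|>6k$ with the following properties.
\begin{itemize}
\item[(a)] $|G(Y)-Y|\le k$.
\item[(b)] If $Y>6k$ is real, $n$ is a positive integer and $f_k(n)=Y^k$, then $n=G(Y)$.
\item[(c)] $G(Y)=\sum_{i\ge 0}g_ik^{-2i}Y^{1-i}$, where $g_i\in\Z$ and $|g_i|\le(6k^3)^i$.
\end{itemize}
\end{lem}

\begin{proof}
For $|X|>4k$ let
$$\phi(X)=X\exp\Big(\frac1k\sum_{j=0}^{k-1}\log\Big(1-\frac jX\Big)\Big),$$
so that $\phi^k=f_k$. The argument of the exponential has modulus at most $2k/(3|X|)\le 1/6$, and hence $|\phi(X)-X|\le k$. If $|Y|>6k$ then, by Rouch\'e's theorem, $\phi(X)-Y$ has exactly one zero $G(Y)$ in the disk $|X-Y|<2k$. This zero depends holomorphically on $Y$ and satisfies (a). In the situation of (b) we have $n\ge Y$ and $\phi(n)=Y$. So $|n-Y|\le k$ and $n=G(Y)$.

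The expansion in (c) and the bound for $g_i$ follow from (a) and Cauchy's inequalities. To see that $g_i\in\Z$, put $x=1/(k^2X)$ and $y=1/(k^2Y)$. The equation $\phi(X)=Y$ becomes
$$y=x\prod_{j=0}^{k-1}(1-jk^2x)^{-1/k}.$$
Since $k^{2i}\binom{-1/k}{i}\in\Z$ for all $i$, the right hand side lies in $x+x^2\Z[[x]]$. Therefore $x\in y+y^2\Z[[y]]$ and $G(Y)/Y=y/x\in\Z[[y]]$.
\end{proof}

The next result provides the function whose integer values we shall count, and shows that it grows quickly on the complex line through every real direction.

\begin{prop}\label{growth}
There are absolute positive constants $c_0,c_1,c_2$ and $\eta\le 1/4$ with the following property. Let $k\ge 2$ and let $a,b$ be integers with $c_0k\le a\le b$. Then there is a function $F$, holomorphic on the bidisk $|\zeta|\le 2$, such that
\begin{itemize}
\item[(a)] $F(\zeta)\in\Z$ whenever $a'=a+\eta a\zeta_1$ and $b'=b+\eta b\zeta_2$ are integers and $T(a',b')$ lies in column $k$,
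\item[(b)] $0\le\log|F|\le c_2\frac ak\log\frac{2b}{a}+\log 2k$, and
\item[(c)] for each $v\in\R^2$ with $|v|=1$ there is $x\in\C$ with $|x|\le\frac12$ and $|F(xv)|\ge e^{c_1a/k}|F(0)|$.
\end{itemize}
\end{prop}

\begin{proof}
For $\Re z,\Re w>0$ let
$$\lambda(z,w)=\log\Gamma(z+w+1)-\log\Gamma(z+1)-\log\Gamma(w+1).$$
We use the standard estimates $\psi(z+1)=\log z+O(|z|^{-1})$ and $\psi'(z+1)=z^{-1}+O(|z|^{-2})$, valid for $\Re z\ge 1$, where $\psi=\Gamma'/\Gamma$. For $|z-a|\le a/2$ and $|w-b|\le b/2$ they give
$$\frac{\partial\lambda}{\partial z}=O\left(\log\frac{2b}a\right)\quad\text{and}\quad\frac{\partial\lambda}{\partial w}=O\left(\frac ab\right).$$
Put $L=a\log(2b/a)$ and $\Lambda(\zeta)=\lambda(a+\eta a\zeta_1,b+\eta b\zeta_2)$. Then $\Lambda(\zeta)-\Lambda(0)=O(\eta L)$ for $|\zeta|\le 2$. From $(1+b/a)^a\le T(a,b)\le e^a(1+b/a)^a$ we get $L/2\le\Lambda(0)\le 3L$. So we may fix $\eta$ in such a way that
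\begin{equation}\label{size}
L/4\le\Re\Lambda(\zeta)\le 4L\qquad(|\zeta|\le 2).
\end{equation}

Let $Y(\zeta)=(k!)^{1/k}e^{\Lambda(\zeta)/k}$. We have $k/e\le(k!)^{1/k}\le k$ and $L\ge a\log 2$. Hence $|Y|>6k$ on the bidisk if $c_0$ is large enough, and we can define $F=G(Y)$. Part (a) follows from Lemma \ref{inverse}(b). By Lemma \ref{inverse}(a) we have $\frac56\le|F/Y|\le\frac76$, and (b) follows from \eqref{size}.

For (c), let $u(x)=\Lambda(xv)-\Lambda(0)$. At the point $(a,b)$ we have
$$a\frac{\partial\lambda}{\partial z}=\sum_{j=a+1}^{a+b}\frac aj\ge\frac a2\quad\text{and}\quad b\frac{\partial\lambda}{\partial w}=\sum_{j=b+1}^{a+b}\frac bj\ge\frac a2.$$
So $|u'(0)|\ge\eta a/2$ if $v_1v_2\ge 0$. If $v_1v_2<0$ then $|v_1-v_2|\ge 1$, and
$$\eta^{-2}u''(0)=\frac{(v_1a+v_2b)^2}{a+b}-v_1^2a-v_2^2b+O(1)=-\frac{(v_1-v_2)^2ab}{a+b}+O(1).$$
So in this case $|u''(0)|\ge\eta^2a/4$, provided that $c_0$ is large enough. By the Borel--Carath\'eodory inequality,
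$$\frac{|u^{(j)}(0)|}{2^jj!}\le 2\max_{|x|\le 1/2}\Re u(x)\qquad(j\ge 1).$$
In both cases the maximum is therefore at least $\eta^2a/64$. As $\frac56\le|F/Y|\le\frac76$, we obtain (c) with $c_1=\eta^2/128$, after increasing $c_0$ if necessary.
\end{proof}

We need a lower bound for polynomials on circles.

\begin{lem}\label{circle}
If $p\in\C[x]$ has degree at most $R$, then there is $r\in[\frac12,1]$ such that $|p(x)|\ge e^{-4R}\|p\|$ for all $x$ with $|x|=r$.
\end{lem}

\begin{proof}
We may suppose that $p\ne 0$. On $|x|=r$ we have
$$|p(x)|\ge\|p\|\prod_\alpha\frac{|r-|\alpha||}{1+|\alpha|},$$
where $\alpha$ runs over the zeroes of $p$, with multiplicity. Take the logarithm of one factor and average it over $r\in[\frac12,1]$. The result is at least $-\log 2$ if $|\alpha|\ge 3$ and at least $-1-2\log 4>-4$ otherwise. The lemma follows.
\end{proof}

One can bound the number of zeroes of $P(x,F(x))$ by finding a point at which $F$ is so large that one power of $F$ dominates, and then applying Jensen's formula. This technique is used for entire functions in \cite{BJ} and \cite[\S 5]{BCJ}. The following local form of the lower bound needs no arithmetic information about $P$.

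\begin{lem}\label{lower}
Let $R$ and $D$ be positive integers. Let $F$ be holomorphic and without zeroes on $|x|\le 1$, with $F(0)=1$ and $\log|F|_{1/2}\ge 6D^3R$. If $P\in\C[x,X]$ has degree at most $R$ in $x$ and less than $D$ in $X$, then
$$\max_{|x|\le 1}|P(x,F(x))|\ge e^{-5R}\|P\|.$$
\end{lem}

\begin{proof}
Assume that $\|P\|=1$ and write $P=\sum_jp_j(x)X^j$. For each $j$ with $p_j\ne 0$ let $\ell_j(u)=\log\|p_j\|+ju$. The set of real $u$ such that $|\ell_i(u)-\ell_j(u)|<6DR$ for some $i\ne j$ has measure less than $6D^3R$. Choose $u\in[0,6D^3R]$ outside this set, and choose $j$ with $\ell_j(u)$ maximal. Note that $\ell_j(u)\ge 0$.

Let $r$ be given by Lemma \ref{circle} for $p_j$. On the circle $|x|=r$, the function $\log|F|$ has mean zero and maximum at least $6D^3R$. So it takes the value $u$ at some point $x$ of the circle. There we have
$$|P(x,F(x))|\ge e^{\ell_j(u)}\left(e^{-4R}-D(R+1)e^{-6DR}\right)\ge\tfrac12e^{-4R},$$
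as required.
\end{proof}

\section{When the column index is large}

In this section we count the entries lying in column $k$, with a bound that improves as $k$ grows. We use the determinant method in the following form.

\begin{lem}\label{det}
Let $S$ be a finite set and let $\phi_1,\ldots,\phi_J:S\to\Z$ satisfy $|\phi_j|\le B$, where $B\ge 1$. Suppose that there is a subspace $U\subseteq\C^S$, of dimension at most $J/2$, such that each $\phi_j$ is within $\tau$ of $U$ in the maximum norm. If $J^2B\tau<1$ then $\phi_1,\ldots,\phi_J$ are linearly dependent.
\end{lem}

\begin{proof}
Otherwise the values of the $\phi_j$ at some $J$ points form a nonsingular integer matrix. Its singular values are at most $JB$. It is within $J\tau$, in operator norm, of a matrix of rank at most $J/2$. So at least half of its singular values are at most $J\tau$, and its determinant has modulus at most $(J^2B\tau)^{J/2}<1$. This is a contradiction.
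\end{proof}

For the rest of this section we fix $\epsilon\in(0,1)$ and put $E=\lceil 18/\epsilon\rceil$. We assume that $N$ is sufficiently large in terms of $\epsilon$, and implied constants may depend on $\epsilon$. We first show how to replace an analytic curve by an algebraic one.

\begin{lem}\label{curve}
Let $\nu$ be a positive integer and let $1\le\rho_1,\rho_2\le N$. Let $\Phi$ be holomorphic on the bidisk $|\zeta|\le 2$, with $0<|\Phi|_2\le 2^\nu|\Phi|_1$. Let $S$ be the set of zeroes $\zeta$ of $\Phi$ such that $|\zeta|\le N^{-\epsilon}$ and $\rho_1\zeta_1,\rho_2\zeta_2\in\Z$. Then some nonzero polynomial of degree at most $10E\nu$ vanishes on $S$.
\end{lem}

\begin{proof}
Assume that $|\Phi|_1=1$. Put
$$r=N^{-\epsilon/2},\qquad R=5E\nu,\qquad M=ER,\qquad M'=M+2\nu.$$
For a power series $f=\sum f_{ij}\zeta_1^i\zeta_2^j$ write $\|f\|_\rho^2=\sum|f_{ij}|^2\rho^{2(i+j)}$. We have $\frac12|f|_{\rho/2}\le\|f\|_\rho$, and $\|f\|_\rho\le|f|_\rho$ if $f$ is holomorphic on $|\zeta|\le\rho$. We claim that
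\begin{equation}\label{multiple}
\|\Phi g\|_r\ge 2r^{M'}\|\Phi g\|_1
\end{equation}
for every polynomial $g$ of total degree less than $M$.

Since $\log|\Phi|_\rho$ is a convex function of $\log\rho$, there is a point $\xi$ with $|\xi|\le r/4$ and $|\Phi(\xi)|\ge(r/4)^\nu$. Suppose that $g\ne 0$, let $\tilde g(\zeta)=g(\xi+r\zeta/4)$, and let $\mathfrak m$ be the Mahler measure of $\tilde g$. The mean of $\log|\Phi|$ over the torus $|\zeta_1-\xi_1|=|\zeta_2-\xi_2|=r/4$ is at least $\log|\Phi(\xi)|$, and the mean of $\log|g|$ is $\log\mathfrak m$. Hence
$$|\Phi g|_{r/2}\ge(r/4)^\nu\mathfrak m.$$
By Mahler's inequality \cite{Mahler}, the absolute values of the coefficients of $\tilde g$ have sum at most $4^M\mathfrak m$. So
$$\|\Phi g\|_1\le|g|_1\le|\tilde g|_{8/r}\le(32/r)^M\mathfrak m.$$
These two estimates give \eqref{multiple} as soon as $r^{-\nu}\ge 4^{\nu+1}32^M$. As $M=5E^2\nu$, this holds when $N$ is large in terms of $\epsilon$ alone.

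Now let $\mathcal H$ be the Hilbert space of power series with norm $\|\cdot\|_1$. Let $\mathcal W$ be the subspace consisting of all $w=\Phi g+h$, where $g$ is a polynomial of degree less than $M$ and $h\in\mathcal H$ vanishes to order at least $M'$ at the origin. For such a $w$, \eqref{multiple} gives
$$\|w\|_1\ge\|w\|_r\ge 2r^{M'}\big(\|h\|_1-\|w\|_1\big)-r^{M'}\|h\|_1,$$
and so $r^{M'}\|h\|_1\le 3\|w\|_1$. In particular $w=0$ implies $h=g=0$. Thus $\mathcal W$ is a closed subspace of codimension
$$\tfrac12M'(M'+1)-\tfrac12M(M+1)\le 2\nu M'\le\tfrac12R^2.$$
At a point $\zeta\in S$ we have $\Phi(\zeta)=0$ and $|\zeta|\le r^2$. Using $2r\le N^{-\epsilon/3}$, we get
$$|w(\zeta)|=|h(\zeta)|\le 2(2r^2)^{M'}\|h\|_1\le 6(2r)^{M'}\|w\|_1\le 6N^{-6R}\|w\|_1.$$

Consider the $J=R^2$ monomials $(\rho_1\zeta_1)^i(\rho_2\zeta_2)^j$ with $0\le i,j<R$. They take integer values on $S$. These values, and the norms of the monomials in $\mathcal H$, are at most $B=N^{2R}$. Let $U$ be the space of restrictions to $S$ of elements of $\mathcal W^\perp$. By orthogonal projection, each monomial is within $\tau=6N^{-4R}$ of $U$. Since $J^2B\tau=6R^4N^{-2R}<1$, Lemma \ref{det} gives the result.
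\end{proof}

\begin{prop}\label{values}
There is a positive constant $c_3$, depending only on $\epsilon$, with the following property. Let $\sigma\in\{1,2\}$, let $H\ge\log N$ and let $1\le\rho_i\le N$ for $i\le\sigma$. Let $F$ be holomorphic on the polydisk $|\zeta|\le 2$ in $\C^\sigma$, with $1\le|F|\le e^H$. Suppose that, for every $v\in\R^\sigma$ with $|v|=1$,
\begin{equation}\label{hyp}
\max_{x\in\C,\ |x|\le 1/2}\log\left|\frac{F(xv)}{F(0)}\right|\ge\frac{c_3H}{\log N}.
\end{equation}
Let $S$ be the set of $\zeta$ with $|\zeta|\le N^{-\epsilon}$ such that $F(\zeta)$ and all the $\rho_i\zeta_i$ are integers. Then some nonzero polynomial in $\sigma$ variables, of degree $O(H)$, vanishes on $S$.
\end{prop}

\begin{proof}
Let $D=2E^2$ and $R=\lceil DH/\log N\rceil$, so that $D\le R\le 2DH/\log N$. Take $c_3=24D^4$. Consider the $J=DR^\sigma$ functions
$$F(\zeta)^j\prod_{i\le\sigma}(\rho_i\zeta_i)^{j_i}\qquad(0\le j<D,\ 0\le j_i<R).$$
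They take integer values on $S$ and are bounded by $B=N^{3R}$ on $|\zeta|\le 1$. By Cauchy's inequality on lines through the origin, each of them differs on $S$ from the sum of its Taylor terms of degree less than $ER$ by at most
$$\tau=2BN^{-\epsilon ER}\le 2N^{-15R}.$$
The polynomials of degree less than $ER$ form a space of dimension at most $(ER)^\sigma\le J/2$. Also $J^2B\tau\le 2R^6N^{-12R}<1$. So by Lemma \ref{det} there is a polynomial $P(\zeta,X)$ with $\|P\|=1$, of degree less than $R$ in each $\zeta_i$ and less than $D$ in $X$, such that
$$\Phi(\zeta)=P\big(\zeta,F(\zeta)/F(0)\big)$$
vanishes on $S$. We have $|\Phi|_2\le J4^Re^{DH}$.

The right hand side of \eqref{hyp} is at least $12D^3R$. If $\sigma=1$ then Lemma \ref{lower} gives $|\Phi|_1\ge e^{-5R}$. Suppose that $\sigma=2$. The coefficients of $P(x,\theta x,X)$, as a polynomial in $x$ and $X$, are polynomials in $\theta$ of degree less than $R$, and one of them has norm $1$. By Lemma \ref{circle} we can fix $\theta\in[\frac12,1]$ so that $\|P(x,\theta x,X)\|\ge e^{-4R}$. We apply Lemma \ref{lower} on the line through $v=(1,\theta)$, with $2R$ in place of $R$, and get $|\Phi|_1\ge e^{-14R}$.

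In both cases $0<|\Phi|_2\le 2^\nu|\Phi|_1$ for a positive integer $\nu=O(H)$. If $\sigma=2$ we conclude by Lemma \ref{curve}. If $\sigma=1$ and $\Phi$ has $z$ zeroes in the unit disk, then division by the corresponding Blaschke product gives $|\Phi|_1\le(4/5)^z|\Phi|_2$. So $\#S\le z\le 4\nu$, which is enough.
\end{proof}

To count points on the resulting curves we use the following theorem of Binyamini, Cluckers and Novikov (see Theorem 2 in \cite{BCN}).

\begin{thm}\label{BCNthm}
There are absolute constants $c$ and $\kappa$ such that, for all $N\ge 2$, an irreducible algebraic curve of degree $d$ in $\C^2$ contains at most $cd^2N^{1/d}(\log N)^\kappa$ points of $\Z^2\cap[-N,N]^2$.
\end{thm}

\begin{prop}\label{large}
There is $\delta>0$, depending only on $\epsilon$, such that, for every $k\ge 2$, the number of pairs of integers $(a,b)$ for which
$$\max\{N^{1-\delta},k(\log N)^{1/4}\}\le a\le b\le N$$
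and $T(a,b)$ lies in column $k$ is
$$O\left(N^{3\epsilon}\left(\frac{N^2}{k^2}+\frac{N^{3/2}}{k}\right)\right).$$
\end{prop}

\begin{proof}
We may assume that $k\le N$. Take $\delta=\min\{\frac12,c_1/(4c_2c_3)\}$ and put $h=(N/k)\log N$. Cover $[1,N]$ by $O(N^\epsilon\log N)$ intervals of the form $[y,(1+\eta N^{-\epsilon})y]$. Let $S$ be the set of those pairs to be counted which lie in a given product of two such intervals. It suffices to show that
\begin{equation}\label{box}
\#S=O\left((h^2+hN^{1/2})(\log N)^{\kappa+1}\right).
\end{equation}

Let $(a,b)$ be any point of $S$. Since $a/k\ge(\log N)^{1/4}$, Proposition \ref{growth} applies and gives a function $F$. Every point of $S$ has the form $(a+\eta a\zeta_1,b+\eta b\zeta_2)$ with $|\zeta|\le N^{-\epsilon}$ and $F(\zeta)\in\Z$. We have $1\le|F|\le e^H$, where
$$H=c_2\frac ak\log\frac{2b}a+2\log N.$$
As $a\log(2b/a)\le 2N$, we have $H=O(h)$. As $\log(2b/a)\le 2\delta\log N$ for large $N$, we also have
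$$\frac{c_3H}{\log N}\le 2c_2c_3\delta\,\frac ak+2c_3\le c_1\frac ak.$$
So \eqref{hyp} holds. By Proposition \ref{values}, with $\rho_1=\eta a$ and $\rho_2=\eta b$, the set $S$ lies on an algebraic curve $\mathcal C$ of degree $O(h)$.

Next we show that any line contains $O(h)$ points of $S$. We may suppose that it contains at least two. Take one of them as the point $(a,b)$ above, and let $(p,q)$ be a primitive integer vector parallel to the line. Choose $\rho>0$ so that
$$v=\left(\frac{\rho p}{\eta a},\frac{\rho q}{\eta b}\right)$$
has $|v|=1$. Then $\rho\le N$. The points of $S$ on the line are of the form $(a+jp,b+jq)$, where $j\in\Z$, $|j/\rho|\le N^{-\epsilon}$ and $F(jv/\rho)\in\Z$. Some such $j$ is nonzero, so $\rho\ge 1$. Proposition \ref{values}, applied with $\sigma=1$ to the function $x\mapsto F(xv)$, shows that there are $O(h)$ of these $j$.

The linear components of $\mathcal C$ therefore contain $O(h^2)$ points of $S$ in total. By Theorem \ref{BCNthm}, a component of degree $d$ contains $O(dN^{1/2}(\log N)^{\kappa+1})$ points of $S$ if $2\le d\le\log N$, and $O(d^2(\log N)^\kappa)$ points if $d>\log N$. The degrees have sum $O(h)$, and \eqref{box} follows.
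\end{proof}

\section{When the column index is small}

We now turn to Theorem \ref{column}. For $k\ge 2$ the polynomial $f_k$ has between $1$ and $k-1$ critical values. They are nonzero, since the zeroes of $f_k$ are simple. Let $\mathcal Q_k$ be the set of quotients of two critical values, possibly equal. It has at most $(k-1)^2$ elements and is closed under inversion.

The next result is an instance of Runge's method. The multiplicative relation in the hypothesis reduces by a factor of $k$ the number of linear conditions needed to construct the auxiliary function. Combining several solutions in order to meet Runge's condition is a device also used by Bennett and Levin \cite{BL}.

\begin{prop}\label{runge}
Let $J,k\ge 2$ and let $w_1,\ldots,w_J\le W$ be positive integers such that $w_i/w_j\notin\mathcal Q_k$ for $i\ne j$. Suppose that there is $e\in\{1,-1\}^J$ with
$$\sum_je_j=0\quad\text{and}\quad\prod_jw_j^{e_j}=1.$$
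If $z,n_1,\ldots,n_J$ are positive integers and $f_k(n_j)=w_jz$ for all $j$, then
$$\log z\le ck^{J+1}\log(kW),$$
where $c$ depends only on $J$.
\end{prop}

\begin{proof}
Put $K=kW$ and $\gamma_j=w_j^{1/k}\ge 1$. In this proof $c$ stands for a positive constant depending only on $J$, which may change from line to line. We use multi-index notation, with $\Sigma\alpha=\alpha_1+\cdots+\alpha_J$.

We look for a nonzero integer linear combination $P(Z,X_1,\ldots,X_J)$ of the $3Jk^J$ monomials $Z^iX^\alpha$, with $0\le i<3J$ and $0\le\alpha_j<k$, such that the Laurent series of
$$\Psi(Y)=P\big(Y^k,G(\gamma_1Y),\ldots,G(\gamma_JY)\big)\qquad(|Y|>6k)$$
contains only negative powers of $Y$. By Lemma \ref{inverse}(c), the monomial $Z^iX^\alpha$ gives the series
$$\sum_{\beta_1,\ldots,\beta_J\ge 0}g_{\beta_1}\cdots g_{\beta_J}\,k^{-2\Sigma\beta}\,\gamma^{\alpha-\beta}\,Y^{ki+\Sigma\alpha-\Sigma\beta}.$$
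All exponents of $Y$ here are less than $4Jk$. Fix $m$ with $0\le m<4Jk$ and consider a term with exponent $m$. It has $\Sigma\beta<4Jk$. The vector
$$\alpha'=\alpha-\beta-(\alpha_1-\beta_1)e_1e$$
satisfies $\gamma^{\alpha'}=\gamma^{\alpha-\beta}$, $\alpha'_1=0$, $|\alpha'_j|\le 8Jk$ and $\Sigma\alpha'\equiv m\pmod k$. Reducing its coordinates modulo $k$, we can write $\gamma^{\alpha-\beta}=w^q\gamma^{\alpha''}$, where the $q_j$ are integers with $|q_j|\le 8J$ and
$$\alpha''\in\{0,\ldots,k-1\}^J,\qquad\alpha''_1=0,\qquad\Sigma\alpha''\equiv m\pmod k.$$
There are $k^{J-2}$ such vectors $\alpha''$. So the coefficient of $Y^m$ in $\Psi$ vanishes provided that $k^{J-2}$ rational linear forms in the coefficients of $P$ vanish. After multiplication by $k^{8Jk}(w_1\cdots w_J)^{8J}$, these forms have integer coefficients of modulus at most $K^{ck}$. Taking all $m$ together, we have $4Jk^{J-1}\le 2Jk^J$ equations in $3Jk^J$ unknowns. Siegel's lemma gives a nonzero solution $P$ with $\|P\|\le K^{ck}$.

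On the circle $|Y|=7k$ we have $|\Psi(Y)|\le K^{ck}$. Since $Y\Psi(Y)$ is holomorphic at infinity, it follows that $|\Psi(Y)|\le K^{ck}/|Y|$ for $|Y|\ge 7k$. Now take $Y=z^{1/k}$. If $Y\le\max\{7k,K^{ck}\}$ then the required bound holds. Otherwise Lemma \ref{inverse}(b) shows that $\Psi(Y)=P(z,n_1,\ldots,n_J)$. This is an integer of modulus less than $1$, so
$$P(z,n_1,\ldots,n_J)=0.$$

Let
$$Q(Z)=\prod P(Z,x_1,\ldots,x_J),$$
where each $x_j$ runs independently over the roots of $f_k(X)-w_jZ$ in an algebraic closure of $\C(Z)$. Since $f_k$ is monic we have $Q\in\Z[Z]$, and the same product formula holds when $Z$ is given any complex value. In particular $Q(z)=0$. When $|Z|=1$, all the roots have modulus at most $k+W$. Hence $\|Q\|\le|Q|_1\le K^{ck^{J+1}}$. If $Q\ne 0$ then $z$ divides its lowest nonzero coefficient, and we are done.

To see that $Q\ne 0$, let $L_j$ be the splitting field of $f_k(X)-w_jZ$ over $\C(Z)$. Its finite branch points are the critical values of $f_k$ divided by $w_j$. By hypothesis these sets are disjoint for different $j$. So $L_j\cap(L_1\cdots L_{j-1})$ is unramified over the affine line, and hence equals $\C(Z)$. As the $L_j$ are Galois extensions, they are linearly disjoint over $\C(Z)$. Moreover each $f_k(X)-w_jZ$ is irreducible over $\C(Z)$. So, for every choice of roots, the products $x^\alpha$ with $0\le\alpha_j<k$ are linearly independent over $\C(Z)$. Therefore no factor of $Q$ is zero.
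\end{proof}

Multiplicative relations between binomial coefficients are plentiful. The best known is the hexagon identity of Hoggatt and Hansell \cite{HH}, and the relations below generalize it. We find them as short cycles in a graph, as is often done for product representations (see, for example, \cite{NV}).

\begin{lem}\label{cycle}
Let $s\ge 2$ and $\Delta\ge 1$ be integers. Let $S$ be a subset of a product of two intervals, each consisting of $\Delta$ positive integers, and suppose that $\#S\ge 6\Delta^{\frac32+\frac1{2s}}$. Then, for some $J$ with $6\le J\le 4s$, there are distinct points $(a_1,b_1),\ldots,(a_J,b_J)$ of $S$ and $e\in\{1,-1\}^J$ such that
$$\sum_je_j=0\quad\text{and}\quad\prod_jT(a_j,b_j)^{e_j}=1.$$
\end{lem}

\begin{proof}
The sum $a+b$ takes fewer than $2\Delta$ values on $S$. By the Cauchy--Schwarz inequality, the number of unordered pairs of distinct points $(a,b),(a',b')\in S$ with $a+b=a'+b'$ is at least
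$$\frac12\left(\frac{(\#S)^2}{2\Delta}-\#S\right)\ge\frac{(\#S)^2}{6\Delta}\ge 6\Delta^{2+1/s}.$$
For such a pair put $d=a-b'=a'-b$. There are fewer than $2\Delta$ possible values of $d$, so we can fix one which arises from at least $3\Delta^{1+1/s}$ pairs. Each of these pairs has the form $\{(b'+d,b),(b+d,b')\}$, with $b\ne b'$. Joining $b$ to $b'$, we get a simple graph with $\Delta$ vertices and at least $3\Delta^{1+1/s}$ edges.

This graph has a nonempty subgraph in which all degrees exceed $\Delta^{1/s}+1$. There are then more than $\Delta$ non-backtracking walks of length $s$ from a given vertex of the subgraph. Two of them have the same endpoint, so there is a cycle $u_1,\ldots,u_r$ with $3\le r\le 2s$. With indices taken modulo $r$, the $2r$ points $(u_i+d,u_{i+1})$ and $(u_{i+1}+d,u_i)$ are distinct and lie in $S$. Finally,
$$\prod_iT(u_i+d,u_{i+1})=\prod_i\frac{(u_i+u_{i+1}+d)!}{(u_i+d)!\,u_i!}=\prod_iT(u_{i+1}+d,u_i),$$
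which is a relation of the required form.
\end{proof}

In order to avoid the ratios in $\mathcal Q_k$ we use the main result of \cite{MRSTT} (Theorem 1.3 there, with $\epsilon=1/6$).

\begin{thm}\label{interior}
If $t$ is sufficiently large then there are at most two pairs of integers $(n,k)$ with $\binom nk=t$ and $\exp((\log n)^{5/6})\le k\le n/2$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{column}]
Implied constants in this proof depend only on $s$, and we may assume that $N$ is large. By symmetry it is enough to count the pairs $(a,b)$, with $1\le a\le b\le N$, for which $T(a,b)$ lies in column $k$. At most $N^{3/2}$ pairs have $a<N^{1/2}$. For $N^{1/2}\le A\le N$, let $S_A$ be the set of pairs to be counted which have $A\le a<2A$. We shall show that
\begin{equation}\label{dyadic}
\#S_A=O\left(k^2(k^{4s+1}\log N)^{\frac12}NA^{\frac12+\frac1{2s}}\right).
\end{equation}
The theorem then follows on summing over $A=2^iN^{1/2}$.

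Let
$$\Delta=\left\lfloor\frac{c_4A}{k^{4s+1}\log N}\right\rfloor,$$
where $c_4\in(0,1)$ is a small constant depending on $s$. If $\Delta=0$ then \eqref{dyadic} follows from $\#S_A\le 2AN$. So suppose that $\Delta\ge 1$, which implies $k\le N$.

On $S_A$ we have $T(a,b)\ge 2^A$, and by Theorem \ref{interior} the function $T$ takes each value at most twice there. Join two distinct points of $S_A$ if the ratio of the corresponding values of $T$ lies in $\mathcal Q_k$. All degrees in this graph are less than $2k^2$. So there is a subset $S\subseteq S_A$, with $\#S\ge\#S_A/(2k^2)$, no two points of which are joined.

Cover $S$ by $O(AN/\Delta^2)$ squares $[a_0,a_0+\Delta)\times[b_0,b_0+\Delta)$, where $a_0,b_0\le N$ are positive integers. Suppose that one of them contains at least $6\Delta^{\frac32+\frac1{2s}}$ points of $S$. Take the $J\le 4s$ points given by Lemma \ref{cycle} and let $t_1,\ldots,t_J$ be the values of $T$ at these points. Let $t_0=\gcd(t_1,\ldots,t_J)$, $w_j=t_j/t_0$ and $z=k!\,t_0$. On the square, $T(a,b)$ is a fixed rational multiple of the integer
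$$\frac{(a+b)!}{(a_0+b_0)!}\cdot\frac{(a_0+\Delta)!}{a!}\cdot\frac{(b_0+\Delta)!}{b!},$$
which is at most $W=(4N)^{4\Delta}$. Since $\gcd(w_1,\ldots,w_J)=1$, it follows that $w_j\le W$ for all $j$. Each $t_j$ lies in column $k$, so there are positive integers $n_j$ with $f_k(n_j)=w_jz$. All the hypotheses of Proposition \ref{runge} now hold, and we obtain
$$A\log 2\le\log t_1\le\log z+\log W=O(k^{4s+1}\Delta\log N).$$
This is false if $c_4$ is small enough. Therefore $\#S=O\big(AN\Delta^{-\frac12+\frac1{2s}}\big)$, which gives \eqref{dyadic}.
\end{proof}

\section{Summing over the columns}

The results so far leave out the columns whose index is nearly as large as $a$, or larger. For these we use the distance estimate of \cite{MRSTT} (Proposition 1.9 there, with $\epsilon=1/12$).

\begin{prop}\label{distance}
Suppose that $\binom nk=\binom ml$, where $1\le k\le n/2$ and $1\le l\le m/2$. Put $X=\exp((\log(n+m))^{3/4})$. If $k,l\ge X$ then $|k-l|+|n-m|=O(X)$, with an absolute implied constant.
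\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $N$ is large. Let $\delta$ be given by Proposition \ref{large} for $\epsilon=1/200$. Decreasing it if necessary, we suppose that $\delta\le 1/100$. By symmetry it is enough to count the pairs $(a,b)$ with $1\le a\le b$, $a+b\le N$ and $\mu(T(a,b))\ne 4$. We discard the $O(N^{2-\delta})$ pairs with $a<N^{1-\delta}$ or $a=b$. For each remaining pair, the four obvious occurrences of $T(a,b)$ are distinct. So there are integers $n$ and $k$ with
$$T(a,b)=\binom nk,\qquad 2\le k\le n/2,\qquad(n,k)\ne(a+b,a).$$
We divide the possible values of $k$ into three ranges.

First suppose that $k\le N^{1/40}$. By Theorem \ref{column} with $s=2$, the number of pairs arising in this way is
$$O\Big(\sum_{k\le N^{1/40}}k^7N^{7/4}\log N\Big)=O(N^{39/20}\log N).$$

Next suppose that $N^{1/40}<k\le a(\log N)^{-1/4}$. By Proposition \ref{large}, the number of pairs is
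$$O\Big(N^{3/200}\sum_{N^{1/40}<k\le N}\Big(\frac{N^2}{k^2}+\frac{N^{3/2}}{k}\Big)\Big)=O(N^{2-1/100}).$$

Finally suppose that $k>a(\log N)^{-1/4}$. From $2^k\le\binom nk\le 2^N$ we get $k\le N$. From $(n/k)^k\le\binom nk\le N^a$ we then get $\log n\le\log N+(\log N)^{5/4}$. So, with $(m,l)=(a+b,a)$, the quantity $X$ in Proposition \ref{distance} is at most $\exp(2(\log N)^{15/16})$. This is smaller than both $a$ and $k$. It follows that
\begin{equation}\label{shift}
T(a+u,b+v)=T(a,b)
\end{equation}
for the integers $u=k-a$ and $v=n-k-b$, which are not both zero and satisfy $|u|,|v|\le N^{1/10}$.

For fixed $u$ and $v$, the quotient $T(a+u,b+v)/T(a,b)$ is the product of
$$\frac{a!}{(a+u)!},\qquad\frac{b!}{(b+v)!}\qquad\text{and}\qquad\frac{(a+b+u+v)!}{(a+b)!}.$$
These are rational functions of $a$, of $b$ and of $a+b$ respectively, so no linear factor of one cancels with a factor of another. The quotient is therefore not constant. Thus \eqref{shift} implies a nontrivial polynomial equation in $a$ and $b$ of degree $O(N^{1/10})$, and this has $O(N^{11/10})$ solutions with $1\le a,b\le N$. Summing over $u$ and $v$, we get $O(N^{13/10})$ pairs.

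Each of the three ranges contributes $O(N^{2-\delta})$ pairs, and the theorem is proved.
\end{proof}

\end{document}
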